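\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\sQ}{{\mathsf Q}}
\newcommand{\sAtt}{{\mathsf{Att}}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Int}{int}

\title[Global Dynamics for Steep Planar Nonlinearities]
{Global Dynamics for Steep Planar Nonlinearities: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

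\begin{document}
\maketitle

\section{Introduction}

This paper concerns the passage from a finite directed graph to rigorous
statements about all orbits of a differential equation. The equations of
interest come from gene regulation and have the form
\begin{equation}
\label{eq:ode}
\dot x = V(x) := -\Gamma x+f(x),\qquad x\in(0,\infty)^2,
\end{equation}
where $\Gamma$ is a diagonal matrix of decay rates and $f$ changes quickly
near certain thresholds. In a tradition going back to Glass and Kauffman
\cite{GK}, one replaces $f$ by a step function $\Lambda$. The resulting
\emph{switching system} has a \emph{state transition diagram} $\cF$. The
recurrent components of $\cF$ form a poset $\sP$, drawn as the \emph{Morse
graph}.

Gedeon, Harker, Kokubu, Mischaikow and Oka \cite[Theorem 8.2]{GHKMO} relate
this poset to \eqref{eq:ode}. Suppose that $f$ is obtained by interpolating
$\Lambda$ within distance $\delta$ of the threshold lines, with $\delta$
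below an explicit constant $\delta^*$. Their theorem says that $\sP$, with a
top element $\bar p$ added, indexes a Morse decomposition of the global
attractor. Morse sets may be empty, so bare existence could be met by placing
the whole attractor at $\bar p$. The substance of the result is a lattice of
trapping regions, independent of the interpolation, that locates the Morse
sets. Theorem~\ref{thm:main} below proves it in that form, on a range of
$\delta$ more than twice as large.

The proof in \cite{GHKMO} verifies the trapping regions through almost thirty
local cases, and goes through the cases again to obtain the lattice
identities. We take from that paper the tiles, the triangular chips, and the
plan of assembling them by local rules. Three changes shorten the argument.
First, we attach a chip wherever a transparent wall leaves a selected corner.
All the cases then reduce to one observation about signs,
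Lemma~\ref{lem:corner}. Second, transversality on a chip is obtained by
comparing two speeds. Third, we apply the rules only to the attractors
generated by single Morse nodes and take unions, which makes the lattice
identities automatic. No result of \cite{GHKMO} is used.

One point needs correction. The sets proposed as Morse sets in the proof in
\cite{GHKMO} can overlap. Our Morse sets are given by the same formula
whenever that formula yields disjoint sets. Otherwise some of the dynamics is
assigned to $\bar p$. Example~\ref{ex:bowtie} shows that this is unavoidable,
and that the location of $M(\bar p)$ asserted in the concluding section of
\cite{GHKMO} is false in general. Our numbering and comments refer to the
2015 arXiv version of that paper.

Later work has mostly turned to other combinatorial models. Crawford-Kahrl,
Cummins and Gedeon \cite{CCG} compare the Morse graph with that of a finer
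diagram, in which the regions of interpolation are states. Duncan et al.\
\cite{DGKMO} study equilibria of steep sigmoidal systems. The monograph
\cite{ramp} obtains Morse decompositions and Conley indices for ramp
nonlinearities, also in higher dimensions, from diagrams with states for
cells of every dimension. We know of no other proof of the theorem considered
here.

Section~\ref{sec:conley} proves the facts from Conley theory that we need.
Sections~\ref{sec:switch} and \ref{sec:constrained} define the switching
systems and their interpolations. Transversality is treated in
Section~\ref{sec:chips}, and the trapping regions are built in
Section~\ref{sec:trap}. The theorem is stated and proved in
Section~\ref{sec:theorem}.

\section{Conley Theory}
\label{sec:conley}

The material of this section is standard in substance; see \cite{Conley,KMV}.

\subsection{Directed Graphs}
\label{sec:graphs}

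Let $\cF$ be a finite directed graph, and let $\cF(v)$ be the set of
successors of a vertex $v$. Denote by $\cM(p)$, $p\in\sP$, the strongly
connected components that contain an edge, and by $\cA_p$ the set of vertices
reachable from $\cM(p)$. Order $\sP$ by declaring $q\le p$ when
$\cA_q\subset\cA_p$. The Hasse diagram of $\sP$ is the \emph{Morse graph}.
Adjoining a greatest element $\bar p$ gives the poset $\bar\sP$.

The sets $\cA$ with $\cF(\cA)=\cA$ are the \emph{attractors} of $\cF$. Ordered
by inclusion, they form a lattice $\sAtt(\cF)$ whose join is the union. Each
$\cA_p$ is an attractor. Each attractor is the union of the $\cA_p$ that it
contains, as one sees by following predecessors until a vertex repeats.
Finally, an attractor contains $\cA_p$ as soon as it meets $\cM(p)$.

\subsection{Flows}

Let $V$ be a continuous vector field on $(0,\infty)^2$ with unique solutions
$\varphi(t,x)$ and a compact global attractor $X$. Write $\Inv Y$ for the
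union of the complete orbits contained in $Y$. A compact set $N$ is a
\emph{trapping region} if $\varphi(t,N)\subset\Int N$ for all $t>0$.

\begin{lem}
\label{lem:polygon}
Let $N$ be a finite union of compact rectangles and triangles. Suppose that on
each closed edge of $\partial N$ the field $V$ points strictly to the side on
which $N$ lies. Then $N$ is a trapping region.
\end{lem}

\begin{proof}
A small disc about $x\in\partial N$ is cut by $\partial N$ into open sectors,
lying alternately inside and outside $N$. A vector that points to a sector's
side of both of its bounding edges points into that sector. So $V(x)$ points
into an inner sector and $-V(x)$ into an outer one. Thus a solution that meets
$\partial N$ is outside $N$ just before, and in $\Int N$ just after. A
solution starting in $N$ therefore cannot have a first positive time on
$\partial N$, and it lies in $\Int N$ for all $t>0$.
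\end{proof}

Let $\sQ$ be a finite poset. Pairwise disjoint, possibly empty, compact
invariant sets $M(p)\subset X$, $p\in\sQ$, form a \emph{Morse decomposition}
with \emph{admissible order} $\le$ if for every $x\in X\setminus\bigcup M(p)$
there are $q<p$ with $\alpha(x)\subset M(p)$ and $\omega(x)\subset M(q)$.

\begin{lem}
\label{lem:morse}
Let $N_p$, $p\in\sQ$, be trapping regions, one of which contains $X$. Set
\begin{equation}
\label{eq:S}
S(p):=\Inv\Big(N_p\setminus\bigcup_{q<p}N_q\Big).
\end{equation}
If these sets are pairwise disjoint, then they form a Morse decomposition with
admissible order $\le$.
\end{lem}

\begin{proof}
An invariant set that misses $\Int N_q$ also misses $N_q$. Hence $N_q$ may be
replaced by $\Int N_q$ in \eqref{eq:S}, and $S(p)$ is compact.

Fix $x\in X$. Let $U^-$ be the set of $p$ for which $N_p$ contains the orbit
of $x$, and $U^+$ the set of $p$ for which $N_p$ meets it. Then
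$\emptyset\ne U^-\subset U^+$. If $p\in U^-$, then $\alpha(x)\subset N_p$. If
$p\notin U^-$, then a backward half of the orbit avoids $N_p$, so $\alpha(x)$
misses $\Int N_p$ and hence $N_p$. Likewise, $\omega(x)$ lies in $N_p$ for
$p\in U^+$ and misses $N_p$ for $p\notin U^+$.

Choose $p$ minimal in $U^-$, and then $q\le p$ minimal in $U^+$. It follows
that $\alpha(x)\subset S(p)$ and $\omega(x)\subset S(q)$. If $q=p$, then the
orbit lies in $N_p$ and meets no region of smaller index, so $x\in S(p)$.
\end{proof}

\section{Planar Switching Systems and Their Diagrams}
\label{sec:switch}

The setting of this section and the next is that of \cite{GHKMO}. Fix
thresholds
\[
0=\xi_0<\xi_1<\dots<\xi_{I+1}=\infty,\qquad
0=\eta_0<\eta_1<\dots<\eta_{J+1}=\infty .
\]
The \emph{cells} are the rectangles
$\kappa(i,j)=(\xi_i,\xi_{i+1})\times(\eta_j,\eta_{j+1})$, and their sides are
called \emph{faces}. A face shared by two cells $a,b$ is a \emph{wall},
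written $a|b$. A point where four cells meet is a \emph{corner}.

\begin{defn}
A \emph{switching system} $\Sigma$ consists of a matrix
$\Gamma=\operatorname{diag}(\gamma_1,\gamma_2)$ with $\gamma_n>0$ and a vector
$\Lambda(\kappa)\in(0,\infty)^2$ for each cell. The \emph{focal points}
$\Phi(\kappa):=\Gamma^{-1}\Lambda(\kappa)$ are required to lie on no threshold
line and to satisfy the following condition.
\begin{itemize}
\item[(T)] For each threshold line there is an $n\in\{1,2\}$ such that
$\Phi_n(a)=\Phi_n(b)$ for all walls $a|b$ on that line.
\end{itemize}
\end{defn}

The choice of $n$ is recorded in \cite{GHKMO} by the partitions
$\Xi^1\cup\Xi^2$ and $\mathsf H^1\cup\mathsf H^2$ of the thresholds.

A face of $\kappa$ is \emph{absorbing} for $\kappa$ if its line separates
$\kappa$ from $\Phi(\kappa)$, and is an \emph{entrance} face otherwise. Let
$\cV_a(\kappa)$ be the set of absorbing faces. If there are none, that is, if
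$\Phi(\kappa)\in\kappa$, put instead $\cV_a(\kappa):=\{w_\kappa\}$ for a new
symbol $w_\kappa$. The \emph{state transition diagram} $\cF$ has the faces and
the symbols $w_\kappa$ as vertices. It has an edge from each entrance face of
a cell $\kappa$ to each element of $\cV_a(\kappa)$, and a loop at each
$w_\kappa$.

We work with cells more than with faces; the two descriptions are compared in
\cite{CGHMM}. Write $a\to b$ if the wall $a|b$ is absorbing for $a$. A wall is
\emph{black}, \emph{transparent} or \emph{white} according as both, one or
neither of $a\to b$ and $b\to a$ hold. We keep the standing hypothesis of
\cite[Section 6]{GHKMO}:
\begin{itemize}
\item[(B)] No wall is black.
\end{itemize}
If $a\to b$, we call $b$ the \emph{target} of the wall. By (B), both $\Phi(a)$
and $\Phi(b)$ then lie on the target's side of the line through the wall. A
set $\cC$ of cells is \emph{forward closed} if $a\in\cC$ and $a\to b$ imply
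$b\in\cC$. For $p\in\sP$ define
\[
\cC_p:=\{\kappa\mid \cV_a(\kappa)\subset\cA_p\}.
\]
These sets increase with $p$.

\begin{lem}
\label{lem:cells}
Each $\cC_p$ is forward closed, and
$\cA_p=\bigcup_{\kappa\in\cC_p}\cV_a(\kappa)$. If $p$ and $q$ have no common
lower bound, then $\cC_p\cap\cC_q=\emptyset$.
\end{lem}

\begin{proof}
If $a\in\cC_p$ and $a\to b$, then $a|b$ belongs to $\cA_p$ and is, by (B), an
entrance face of $b$. Hence $b\in\cC_p$. Next, each $v\in\cA_p$ has a
predecessor $u\in\cA_p$. The cell $\kappa$ that provides this edge satisfies
$v\in\cV_a(\kappa)\subset\cF(u)\subset\cA_p$. Finally, by (B) every vertex has
a successor. So a common vertex of $\cA_p$ and $\cA_q$ leads to some $\cM(r)$,
and then $r\le p,q$.
\end{proof}

\section{$\delta$-Constrained Systems}
\label{sec:constrained}

We use the following constants of \cite{GHKMO}, in which only finite
thresholds count.
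\begin{itemize}
\item $2\lambda$ is the least gap between consecutive thresholds.
\item $\mu$ is the least distance from a focal point to a threshold line, the
axes included.
\item $\rho$ is the greatest distance from a focal point $\Phi(\kappa)$ to a
threshold line bounding $\kappa$.
\item $\bar\gamma:=\min\{\gamma_1/\gamma_2,\gamma_2/\gamma_1\}$.
\end{itemize}
The bound of \cite{GHKMO} and ours are, respectively,
\[
\delta^*=\min\left\{\frac{\lambda\mu\bar\gamma}{\sqrt2\,(2\lambda+3\rho)},\
\sqrt{\frac{\lambda\mu\bar\gamma}{32}}\right\}
\qquad\text{and}\qquad
\delta_0:=\frac{\lambda\mu\bar\gamma}{\lambda+\mu+\rho}.
\]
Since $\mu\le\rho$, we have $\delta_0>2\delta^*$. Fix $0<\delta<\delta_0$. Then
$\delta<\min\{\lambda,\mu\}$ and
\begin{equation}
\label{eq:delta}
\bar\gamma(\lambda-\delta)(\mu-\delta)
>\lambda\mu\bar\gamma-\delta(\lambda+\mu)>\delta\rho .
\end{equation}

The lines $x_1=\xi_i\pm\delta$ ($1\le i\le I$) and $x_2=\eta_j\pm\delta$
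($1\le j\le J$) cut $(0,\infty)^2$ into relatively closed rectangles called
\emph{tiles}. There is a tile $G^2(\kappa)$ inside each cell, a tile $G^1(v)$
along each wall, and a square $G^0(\pi)$ about each corner.

\begin{defn}
The system \eqref{eq:ode} is \emph{$\delta$-constrained} if
$f\colon(0,\infty)^2\to(0,\infty)^2$ is continuous, equals $\Lambda(\kappa)$
on each $G^2(\kappa)$, and maps each $G^1(a|b)$ into the segment from
$\Lambda(a)$ to $\Lambda(b)$.
\end{defn}

Nothing more is asked of $f$ on the squares. So that there is a flow,
solutions are understood to be unique, as they are when $f$ is Lipschitz.

One estimate is used throughout. Let $x$ lie in $G^2(a)$ or in $G^1(a|b)$, and
let $y=\pm(x_n-\theta)$ be a signed distance to a threshold line $x_n=\theta$.
Then
\begin{equation}
\label{eq:ydot}
\dot y=\gamma_n\big(y(z)-y(x)\big),\qquad z:=\Gamma^{-1}f(x),
\end{equation}
and $z$ is a convex combination of the one or two focal points involved. If
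$y$ is positive at these focal points, then $y(z)\ge\mu$, and so
\begin{equation}
\label{eq:sign}
\dot y\ge\gamma_n(\mu-\delta)>0\qquad\text{whenever } y(x)\le\delta .
\end{equation}

Choose $L$ exceeding all finite thresholds and all coordinates of focal points
by at least $2\lambda+\mu$. The estimate \eqref{eq:sign} holds for $y=x_n$
and, for the same reason, for $y=L-x_n$. Since the squares lie in the interior
of $R:=[\delta,L-\delta]^2$, this box is a trapping region that absorbs every
bounded set. Thus the global attractor is $X=\Inv R$. From now on we replace
each tile by its intersection with $R$. Each $G^1(v)$ still has length at
least $2\lambda-2\delta$ in the direction of $v$.

\section{Gates, Chips, and Transversality}
\label{sec:chips}

Let the wall $v=a|b$ end at the corner $\pi$. Let $a'$ and $b'$ be the other
two cells at $\pi$, adjacent to $a$ and $b$ respectively
(Figure~\ref{fig:chip}). The \emph{gate} of $v$ at $\pi$ is the segment
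$G^1(v)\cap G^0(\pi)$. Put
\[
k(v,\pi):=\text{the number of the relations $a\to a'$, $b\to b'$ that hold}.
\]

Suppose now that $v$ is transparent. Take coordinates $(s,y)$ centered at
$\pi$, where $s$ is the distance along $v$ and $y$ is the signed distance from
$v$, positive toward the target. The \emph{chip} $T(v,\pi)\subset G^1(v)$ is
the closed triangle with vertices $(\delta,-\delta)$, $(\delta,\delta)$ and
$(2\lambda-\delta,\delta)$. One of its legs is the gate. The other lies on a
side of the tile $G^2$ of the target.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[lightgray] (0.7,-0.7)--(0.7,0.7)--(5.5,0.7)--cycle;
\draw (-2.5,0.7)--(7,0.7) (-2.5,-0.7)--(7,-0.7);
\draw (0.7,-1.8)--(0.7,1.8) (-0.7,-1.8)--(-0.7,1.8);
\draw[dotted] (-2.5,0)--(7,0) (0,-1.8)--(0,1.8);
\draw (0.7,-0.7)--(5.5,0.7);
\draw[ultra thick] (0.7,-0.7)--(0.7,0.7);
\filldraw (0,0) circle (1.5pt) node[above left]{$\pi$};
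\node at (1.8,0.35) {$T(v,\pi)$};
\node at (5.8,-0.35) {$G^1(v)$};
\node at (3.8,1.3) {$G^2(b)$};
\node at (3.8,-1.3) {$G^2(a)$};
\node at (-1.7,1.3) {$G^2(b')$};
\node at (-1.7,-1.3) {$G^2(a')$};
\end{tikzpicture}
\caption{The gate (bold) and the chip (shaded) of a wall $v=a|b$ with
$a\to b$.}
\label{fig:chip}
\end{figure}

\begin{prop}
\label{prop:transverse}
For every $\delta$-constrained system, $V$ points strictly
\begin{enumerate}
\item[(i)] into $G^2(\kappa)$ across a side that runs along an entrance face
of $\kappa$;
\item[(ii)] into $G^1(v)$ across the gate of $v$ at $\pi$ if $k(v,\pi)=0$, and
into $G^0(\pi)$ if $k(v,\pi)=2$;
\item[(iii)] into each chip across its hypotenuse.
\end{enumerate}
Each statement refers to the normal component of $V$ on the whole closed
segment.
\end{prop}

\begin{proof}
For (i), apply \eqref{eq:sign} to the line of the face. For (ii), apply it to
the line through $\pi$ perpendicular to $v$. Both $\Phi(a)$ and $\Phi(b)$ lie
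on the same side of this line as $v$ when $k=0$, and both lie on the other
side when $k=2$.

For (iii), let $\gamma$ and $\gamma'$ be the decay rates in the directions of
$y$ and $s$. On the chip, $\dot y\ge\gamma(\mu-\delta)$ by \eqref{eq:sign}.
Also $\dot s\le\gamma'\rho$ by \eqref{eq:ydot}, because $s>0$ there and the
line $s=0$ bounds both $a$ and $b$. The function
$h=(\lambda-\delta)(y+\delta)-\delta(s-\delta)$ vanishes on the hypotenuse and
is positive inside the chip. By \eqref{eq:delta},
\[
\dot h\ge\gamma'\big(\bar\gamma(\lambda-\delta)(\mu-\delta)-\delta\rho\big)>0 .
\qedhere
\]
\end{proof}

\section{Constructing the Trapping Regions}
\label{sec:trap}

Let $\cC$ be a forward closed set of cells. Define $N(\cC)$ as the union of
the \emph{pieces} selected by the following rules.
\begin{description}
\item[Rule 1] Select $G^2(\kappa)$ if $\kappa\in\cC$.
\item[Rule 2] Select $G^1(a|b)$ if $a,b\in\cC$.
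\item[Rule 3] Select $G^0(\pi)$ if $k(v,\pi)\ge1$ for some wall $v$ at $\pi$
whose tile is selected.
\item[Rule 4] If $G^0(\pi)$ is selected, select $T(v,\pi)$ for every
transparent wall $v$ at $\pi$.
\end{description}
The set $N(\cC)$ does not depend on $f$, and it increases with $\cC$. It lies
within distance $\delta$ of the cells of $\cC$ in the maximum norm, and it
meets $\Int G^2(\kappa)$ only if $\kappa\in\cC$.

\begin{lem}
\label{lem:corner}
Suppose that $G^0(\pi)$ is selected. Then at least three of the cells at $\pi$
belong to $\cC$. If the fourth does not, then each of its two walls $u$ at
$\pi$ is transparent or has $k(u,\pi)=2$.
\end{lem}

\begin{proof}
By Rule 3 we can name the cells so that $a,b\in\cC$ and $a\to a'$. Then
$a'\in\cC$. Suppose that $b'\notin\cC$. Move $\pi$ to the origin and, by a
symmetry of the square, arrange the cells as
\[
\begin{array}{c|c} a' & b'\\ \hline a & b\end{array}\ .
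\]
This does not affect (T). We have $a\to a'$, while $b\not\to b'$ and
$a'\not\to b'$ because $\cC$ is forward closed. In other words,
\[
\Phi_2(a)>0,\qquad \Phi_2(b)<0,\qquad \Phi_1(a')<0 .
\]
So $\Phi_2$ changes across the vertical line, and by (T) $\Phi_1$ does not.
Hence $\Phi_1(b')=\Phi_1(a')<0$, that is, $b'\to a'$, and $a'|b'$ is
transparent.

Now apply (T) to the horizontal line. If $\Phi_2(b')=\Phi_2(b)$, then
$b'\to b$, and $b|b'$ is transparent. If $\Phi_1(b)=\Phi_1(b')$, then
$b\to a$, and so $k(b|b',\pi)=2$.
\end{proof}

\begin{prop}
\label{prop:trap}
The set $N(\cC)$ is a trapping region for every $\delta$-constrained system.
If $\cC$ and $\cC'$ are disjoint forward closed sets, then $N(\cC)$ and
$N(\cC')$ have disjoint interiors.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:corner}, a wall that carries a selected chip has at least
one of its cells in $\cC$. Hence its target is in $\cC$.

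Call a side of a piece \emph{covered} if another piece adjoins it from the
other side along its whole length. Call it \emph{inward} if $V$ points
strictly into the piece across it. A covered side contributes no edge to
$\partial N(\cC)$. By Lemma~\ref{lem:polygon} it therefore suffices to show
that every side is covered or inward. Sides in $\partial R$ are inward. For
the others we use Proposition~\ref{prop:transverse}.
\begin{itemize}
\item The side of $G^2(a)$ along $a|b$ is covered by $G^1(a|b)$ if $a\to b$,
and is inward otherwise.
\item The sides of $G^1(a|b)$ parallel to the wall are covered by $G^2(a)$ and
$G^2(b)$. A gate is covered by its square if $k\ge1$, and is inward if $k=0$.
\item A side of $G^0(\pi)$ is the gate of a wall $u$. By
Lemma~\ref{lem:corner}, it is covered by $G^1(u)$, or covered by $T(u,\pi)$,
or inward because $k(u,\pi)=2$.
\item The legs of a chip are covered by its square and by the tile of the
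target. The hypotenuse is inward.
\end{itemize}

For the second claim, note that $N(\cC)$ meets the interior of
\begin{itemize}
\item $G^2(\kappa)$ only if $\kappa\in\cC$;
\item $G^1(v)$ only if $\cC$ contains the target of $v$ or, for white $v$,
both cells;
\item $G^0(\pi)$ only if $\cC$ contains three of the four cells at $\pi$.
\end{itemize}
None of these conditions can hold for two disjoint sets of cells.
\end{proof}

\section{Proof of the Theorem}
\label{sec:theorem}

For $p\in\sP$ and $\cA\in\sAtt(\cF)$ put
\[
N_p:=N(\cC_p),\qquad N_{\bar p}:=R,\qquad
N_\cA:=\bigcup_{\cA_p\subset\cA}N_p .
\]
These sets do not depend on $f$, and $N_{\cA_p}=N_p$. Define $S(p)$,
$p\in\bar\sP$, by \eqref{eq:S}. An orbit in $X$ avoids a trapping region $N$
exactly when it lies in the repeller dual to $\Inv N$. So \eqref{eq:S} is the
formula for the Morse sets used in \cite[Theorem 2.9]{GHKMO}.

\begin{thm}
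\label{thm:main}
Let $\Sigma$ be a switching system satisfying {\rm(B)}, with state transition
diagram $\cF$ and Morse graph given by the poset $\sP$. Let
$0<\delta<\delta_0$; this includes all $0<\delta<\delta^*$. Then the following
hold for every $\delta$-constrained system, with global attractor $X$.
\begin{enumerate}
\item[(i)] The map $\cA\mapsto N_\cA$ is an order embedding of $\sAtt(\cF)$
into the trapping regions, and
\[
N_\emptyset=\emptyset,\qquad N_{\cA\vee\cB}=N_\cA\cup N_\cB,\qquad
N_{\cA\wedge\cB}\subset N_\cA\cap N_\cB .
\]
\item[(ii)] There is a Morse decomposition $M(p)$, $p\in\bar\sP$, of $X$ for
which the order of $\bar\sP$ is admissible and
\[
M(p)\subset N_p\setminus\bigcup_{q<p}N_q\qquad\text{for all }p\in\sP .
\]
It satisfies $M(p)=\Inv N_p\neq\emptyset$ for every minimal $p\in\sP$. If the
sets $S(p)$, $p\in\sP$, are pairwise disjoint, it satisfies $M(p)=S(p)$ for
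all $p\in\bar\sP$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Each $N_p$ is a trapping region by Lemma~\ref{lem:cells} and
Proposition~\ref{prop:trap}, and so is any finite union of them. The map
preserves inclusion, which gives the statement about $\wedge$. It preserves
unions because $\cA_p\subset\cA\cup\cB$ implies $\cA_p\subset\cA$ or
$\cA_p\subset\cB$, by Section~\ref{sec:graphs}. It is an embedding because, by
Lemma~\ref{lem:cells}, $\cA$ is the union of the $\cV_a(\kappa)$ over the
cells with $G^2(\kappa)\subset N_\cA$.

(ii) For minimal $p$, the set $S(p)=\Inv N_p$ lies in $\Int N_p$. It is
nonempty, since it contains the $\omega$-limit set of any point of $N_p$. By
the last claims of Lemma~\ref{lem:cells} and Proposition~\ref{prop:trap},
these sets are pairwise disjoint. Enlarge the set of minimal elements to a
down set $\sD\subset\sP$ that is maximal subject to the $S(p)$, $p\in\sD$,
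being pairwise disjoint. Lemma~\ref{lem:morse}, applied to
$\sD\cup\{\bar p\}$, gives the Morse decomposition
\[
M(p)=S(p)\quad(p\in\sD),\qquad
M(\bar p)=\Inv\Big(R\setminus\bigcup_{p\in\sD}N_p\Big).
\]
Put $M(p)=\emptyset$ for $p\in\sP\setminus\sD$. If all the $S(p)$ are pairwise
disjoint, then $\sD=\sP$.
\end{proof}

The same argument gives two extensions.

\begin{rem}
\label{rem:finer}
The proof shows that $S(p)$ and $S(q)$, $p\neq q$, can meet only if $p$ and
$q$ are incomparable and have a common lower bound. Even then, all the regions
can be used if one allows more indices. For each up set $U\subset\sP$ let
$W_U:=R\cap\bigcap_{p\in U}N_p$, and order the up sets by reverse inclusion.
The $W_U$ are trapping regions. If $U\ne U'$, then
$W_U\cap W_{U'}=W_{U\cup U'}$, and $U\cup U'$ is strictly below $U$ or $U'$. So
the corresponding sets \eqref{eq:S} are always disjoint, and they form a Morse
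decomposition by Lemma~\ref{lem:morse}. The poset $\bar\sP$ embeds in its
index set by $p\mapsto U=\{q\in\sP\mid q\ge p\}$, with $W_U=N_p$.
\end{rem}

\begin{rem}
The perturbation result \cite[Theorem 8.7]{GHKMO} can be made explicit. Let
$f$ be $\delta$-constrained, and let $\tilde f$ be Lipschitz with
$|\tilde f_n-f_n|\le\gamma_n\varepsilon$ for $n=1,2$. This moves $y(z)$ in
\eqref{eq:ydot} by at most $\varepsilon$. All our estimates therefore hold
with $\mu-\varepsilon$ and $\rho+\varepsilon$ in place of $\mu$ and $\rho$.
Hence Theorem~\ref{thm:main} holds for $\tilde f$, with the same trapping
regions, whenever $\delta/\delta_0+\varepsilon/\mu<1$.
\end{rem}

\section{Conclusion}

We close with the Morse set $M(\bar p)$. It is stated in
\cite[Section 9]{GHKMO} that this set avoids all the regions $N_\cA$.
Theorem~\ref{thm:main} gives this when the $S(p)$ are disjoint. The following
example, which plays no part in the proof, shows that some proviso is needed
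however small $\delta$ is.

\begin{ex}
\label{ex:bowtie}
Let $\Gamma$ be the identity, $\xi_i=i$ for $i\le I=5$, and $\eta_j=j$ for
$j\le J=3$. Write $ij$ for the cell $\kappa(i,j)$, and put
$\Lambda(ij)=(g_j,h_i)$, where
\[
(g_0,\dots,g_3)=\big(\tfrac{11}2,\tfrac52,\tfrac72,\tfrac12\big),\qquad
(h_0,\dots,h_5)=\big(\tfrac94,\tfrac72,\tfrac32,\tfrac52,\tfrac12,\tfrac74\big).
\]
The component normal to a wall never changes across it, so (T) and (B) hold.
The focal points are symmetric under the half turn about $e=(3,2)$, which
exchanges $\kappa(i,j)$ and $\kappa(5-i,3-j)$.

The cells $21$ and $32$ contain their focal points. The arrows leaving the
cells $40,50,51,41,31$ are exactly
\[
40\to50\to51\to41\to40,\qquad 41\to31,\qquad 31\to21,\qquad 31\to32 .
\]
The half turn gives the arrows leaving $13,03,02,12,22$. The cells
$00,10,20,30,01,11$ have only arrows to the east and north, and these end at
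one another or at cells already listed. So these six cells, and their six
images, lie on no cycle. Thus $\sP$ consists of two minimal nodes, with regions
$G^2(21)$ and $G^2(32)$, and two incomparable nodes $p,q$ above both. Here
$\cC_p=\{40,50,51,41,31,21,32\}$, and $\cC_q$ is its image.

Let $e_p=(4,1)$ and $e_q=(2,3)$. By Rule 3,
\[
e_p\in N_p\setminus N_q,\qquad e_q\in N_q\setminus N_p,\qquad
e\in N_p\cap N_q ,
\]
and none of these points lies in the region of a minimal node. The same is
true of the regions constructed in \cite[Section 7]{GHKMO}, by Rule 2 of that
paper.

Interpolate $\Lambda$ linearly across each $G^1(v)$. On each square put
\[
f\big(\pi+t(x-\pi)\big):=(1-t)\pi+tf(x),\qquad
x\in\partial G^0(\pi),\quad 0\le t\le1 .
\]
This $f$ is Lipschitz and $\delta$-constrained, and $V(\pi+t(x-\pi))=tV(x)$.
In particular, every corner is an equilibrium. The focal point
$(\frac52,\frac52)$ of the cell $31$ lies on the line from $e_p$ through $e$,
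beyond $e$. Hence the open segment from $e_p$ to $e$ is an orbit. By symmetry,
so is the open segment from $e_q$ to $e$.

Suppose that a Morse decomposition indexed by $\bar\sP$ satisfied the
inclusions of Theorem~\ref{thm:main}(ii), and that $M(\bar p)$ avoided
$N_p\cup N_q$. Equilibria lie in Morse sets, so $e_p\in M(p)$, $e_q\in M(q)$
and $e\in M(p)\cup M(q)$. One of the two orbits then forces $p<q$ or $q<p$,
which is false.
\end{ex}

The equilibrium $e$ lies in $N_{\cA_p}\cap N_{\cA_q}$ but not in
$N_{\cA_p\wedge\cA_q}$. The hypotheses of \cite[Theorem 2.9]{GHKMO} allow
this, and it is the reason that the sets defined there can overlap. The
diagram $\cF$ has no Morse node for a saddle at a corner.
Remark~\ref{rem:finer} supplies an index for $e$ by intersecting regions,
while the finer diagrams of \cite{ramp} give corners states of their own; see
the toggle switch in \cite{CGGMR}.

\begin{thebibliography}{9}

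\bibitem{Conley}
C.~Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional
Conference Series in Mathematics 38, Amer.\ Math.\ Soc., 1978.

\bibitem{CCG}
P.~Crawford-Kahrl, B.~Cummins and T.~Gedeon, \emph{Comparison of two
combinatorial models of global network dynamics}, arXiv:1801.06524.

\bibitem{CGGMR}
B.~Cummins, M.~Gameiro, T.~Gedeon, K.~Mischaikow and B.~Rivas,
\emph{Asynchronous Boolean models coarsely sample continuous dynamics of
regulatory networks}, arXiv:2606.14925.

\bibitem{CGHMM}
B.~Cummins, T.~Gedeon, S.~Harker, K.~Mischaikow and K.~Mok,
\emph{Combinatorial representation of parameter space for switching systems},
arXiv:1512.04131.

\bibitem{DGKMO}
W.~Duncan, T.~Gedeon, H.~Kokubu, K.~Mischaikow and H.~Oka, \emph{Equilibria
and their stability in networks with steep sigmoidal nonlinearities},
arXiv:2103.17184.

\bibitem{ramp}
M.~Gameiro, T.~Gedeon, H.~Kokubu, K.~Mischaikow, H.~Oka, B.~Rivas and
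E.~Vieira, with an appendix by D.~Gameiro, \emph{Global dynamics of ordinary
differential equations: wall labelings, Conley complexes, and ramp systems},
arXiv:2412.11078.

\bibitem{GHKMO}
T.~Gedeon, S.~Harker, H.~Kokubu, K.~Mischaikow and H.~Oka, \emph{Global
dynamics for steep sigmoidal nonlinearities in two dimensions},
arXiv:1508.02438. Journal version: \emph{Global dynamics for steep
nonlinearities in two dimensions}, Physica D 339 (2017), 18--38.

\bibitem{GK}
L.~Glass and S.~A. Kauffman, \emph{The logical analysis of continuous,
non-linear biochemical control networks}, J.\ Theoret.\ Biol.\ 39 (1973),
103--129.

\bibitem{KMV}
W.~D. Kalies, K.~Mischaikow and R.~C.~A.~M. Vandervorst, \emph{Lattice
structures for attractors III}, arXiv:1911.09382.

\end{thebibliography}

\end{document}
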